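\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\fC}{\mathfrak C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\dm}{\mathbin{\dot-}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
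\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title[Coordinate recognition]{Coordinate recognition: Metric structures, three factors, and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah, Gannon and Touchard characterized the full classes of discrete structures that recognize coordinates by the existence of a certain $h$-formula. We extend their theorem to metric structures, solving a problem they posed, and we drop the fullness assumption. We then give an algebraic criterion. A full class of discrete structures with a Taylor term recognizes coordinates if and only if all automorphisms of products of three of its ultraproducts respect coordinates. The number three is optimal, and the statement fails both without the Taylor term and for metric structures. As an application we determine exactly which classes of groups recognize coordinates.
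\end{abstract}

\maketitle

\section{Introduction}

Shelah proved that, consistently, every automorphism of $\cP(\bbN)/\Fin$ is trivial (\cite{Sh}). Recent extensions of this theorem to reduced products are proved in two steps. One first shows in ZFC that an isomorphism between reduced products respects coordinates, so that it comes with an isomorphism of the underlying Boolean algebras. One then uses forcing axioms to lift it. The second step is available in great generality, both for discrete structures (\cite{DFV}) and for metric ones (\cite{DV}). A class for which the first step always succeeds is said to \emph{recognize coordinates}.

Farah, Gannon and Touchard considered classes of discrete structures with at least three elements and no empty relations. They proved that such a class recognizes coordinates exactly when its reduced products interpret their coordinate systems, and exactly when $x=x'\to y=y'$ is equivalent in the class to one of Palyutin's $h$-formulas (\cite[Theorem~1]{FGT}). They posed the problem of finding and proving the analog in continuous logic (\cite[\S 8.4]{FGT}). In that setting, recognition has been established for particular families, notably symmetric and unitary groups (\cite{DT1,DT2}).

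Our first theorem solves this problem. A class $\fC$ of metric $\cL$-structures is \emph{nondegenerate} if the diameters of its members are bounded away from zero. This is necessary for recognition (\S\ref{S.rec}). Let $\cL_\fC$ consist of the function symbols and those predicates whose infimum is $0$ in every member of $\fC$. It always contains the metric. We call $\fC$ \emph{full} if $\cL_\fC=\cL$; unlike \cite{FGT}, we allow two-element structures. A formula is \emph{$h$-definable} if it is a limit, uniformly on $\fC$, of continuous $h$-formulas (\S\ref{S.h}).

\begin{thm}\label{T.metric}
For a nondegenerate class $\fC$ of metric structures in a language of any cardinality, the following are equivalent.
\begin{enumerate}
\item $\fC$ recognizes coordinates.
\item The reduced products $M$ of members of $\fC$ uniformly interpret the Boolean algebra $\cP(\bbI)/\cI$, the $\cL_\fC$-reducts of the quotients $M\rs S$, and the quotient maps.
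\item The formula $d(y,y')\dm d(x,x')$ is $h$-definable.
\item Every $\cL_\fC$-formula is $h$-definable.
\end{enumerate}
\end{thm}

For discrete structures, (3) is the criterion of \cite{FGT} (Lemma~\ref{L.discrete}), so Theorem~\ref{T.metric} includes their theorem.

A syntactic criterion does not say what goes wrong when a class fails to recognize coordinates. There are two evident obstructions. One is a direct decomposition of an ultraproduct of members of the class. The other is a nontrivial \emph{shear}. A shear of $B$ along $C$ is a map $s\colon C\times C\times B\to B$ such that $s(c,c,b)=b$ and
\[
(c,c',b)\mapsto (c,c',s(c,c',b))
\]
is an automorphism of $C\times C\times B$. It is \emph{trivial} if this automorphism is the identity. We prove that there are no other obstructions in the presence of a Taylor operation (Definition~\ref{D.Taylor}). Groups, rings, modules, Lie algebras, quasigroups, lattices and semilattices all have one, given by a term, as do all of their expansions.

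\begin{thm}\label{T.three}
For a full nondegenerate class $\fC$ of discrete structures, the following are equivalent. Here $A$ and $B$ range over ultraproducts of members of $\fC$.
\begin{enumerate}
\item $\fC$ recognizes coordinates.
\item $\fC$ has an $h$-definable Taylor operation, and every automorphism of every $A\times A\times B$ respects coordinates.
\item $\fC$ has an $h$-definable Taylor operation, every $A$ is directly indecomposable, and every shear of any $B$ along any $A$ is trivial.
\end{enumerate}
\end{thm}

Two factors do not suffice (Example~\ref{E.two}). Without the Taylor operation, even arbitrary direct products do not suffice (Proposition~\ref{P.noTaylor}). For metric structures the criterion holds if one allows shears along reduced products (Theorem~\ref{T.shear}), and fails otherwise (Proposition~\ref{P.diffuse}).

For groups, direct decompositions and homomorphisms into centers were identified as obstructions in \cite[\S 5.1]{FGT}. Examples in \cite[\S 7]{FGT} show that it is not enough to exclude them among the members of the class, and the characterization problem was left open. It is enough to exclude them among ultraproducts. Below, being \emph{$k$-decomposable} is an explicit first-order approximation to being a nontrivial direct product (Definition~\ref{D.kdec}).

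\begin{thm}\label{T.groups}
For a class $\fC$ of nontrivial groups, the following are equivalent.
\begin{enumerate}
\item $\fC$ recognizes coordinates.
\item For all ultraproducts $G$ and $H$ of members of $\fC$, the group $G$ is directly indecomposable and every homomorphism $G\to Z(H)$ is trivial.
\item There are $n,k\geq1$ such that no member of $\fC$ is $k$-decomposable and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item In all members of $\fC$, every element is a product of an $n$-th power and $k$ commutators, and every central $z$ satisfies $z^n=e$.
\item In all members of $\fC$, every $n$-th power is a product of $k$ commutators, and no central $z\neq e$ satisfies $z^n=e$.
\end{enumerate}
\end{enumerate}
\end{thm}

This lets us answer the questions in \cite[\S 8.5]{FGT}. A finite indecomposable group with no nontrivial homomorphism into its center recognizes coordinates (Corollary~\ref{C.finite}). A countable indecomposable group with trivial center need not (Proposition~\ref{P.centerless}).

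Several earlier results are close to ours. Continuous $h$-formulas are due to Fronteau (\cite{Fr}). Bidwell treated finite products of finite groups (\cite{Bi}), and Lawrence showed that a Boolean power of a finite nonabelian subdirectly irreducible group determines its Boolean algebra (\cite{La}). Our use of decomposition operations comes from the theory of strict refinement of Chang, J\'onsson and Tarski (\cite{CJT}). For varieties, that theory was connected with definability by Willard and S\'anchez Terraf (\cite{Wi,ST}).

Section~\ref{S.prelim} contains preliminaries. Theorems~\ref{T.metric}, \ref{T.three} and \ref{T.groups} are proved in Sections~\ref{S.metric}, \ref{S.three} and \ref{S.groups}. Section~\ref{S.limiting} contains the counterexamples, and Section~\ref{S.final} lists what remains open.

\section{Preliminaries}\label{S.prelim}

We use continuous logic as in \cite{BBHU}. The language is one-sorted, the metric $d$ counts as a predicate, and predicates take values in $[0,1]$. Formulas may take arbitrary real values, and $r\dm r'=\max(r-r',0)$. A \emph{homomorphism} commutes with the function symbols and does not increase any predicate. Discrete structures are metric structures with $\{0,1\}$-valued predicates, where $0$ means true. We need the Keisler--Shelah theorem: elementarily equivalent metric structures have isomorphic ultrapowers (\cite[Theorem~5.7]{BBHU}).

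Fix a nonempty class $\fC$. Unless we say otherwise, `reduced product' and `ultraproduct' refer to products of members of $\fC$.

\subsection{Reduced products}\label{S.red}
Let $\cI$ be a proper ideal on $\bbI$. Sets outside $\cI$ are \emph{positive}, and `almost all' means all outside a set in $\cI$. The reduced product $M=\prod_\cI A_i$ is obtained from $\prod_iA_i$ by interpreting functions coordinatewise, putting $P^M(\bar a)=\limsup_\cI P(\bar a_i)$, and identifying points at distance $0$. In particular, predicates on finite products are computed as maxima.

Write $\bbB_M=\cP(\bbI)/\cI$, and call $M$ \emph{atomless} if $\bbB_M$ is. Each ultrafilter $U$ of $\bbB_M$ gives an ultraproduct $M_U$, which is a quotient of $M$. For every formula $\phi$ let
\[
\hat\phi(\bar a)=\limsup\nolimits_\cI\phi^{A_i}(\bar a_i)=\max_U\phi^{M_U}(\bar a).
\]
For $S\in\bbB_M$ let $P_S(\bar a)$ be the limit superior of $P(\bar a_i)$ over $i\in S$, with $P_0=0$. Write $a=_Sb$ if $d_S(a,b)=0$. The quotient of $M$ by $=_S$, with the predicates $P_S$, is $M\rs S$. Thus $M\cong M\rs S\times M\rs S^c$. Let $f_S(a,b)$ be the element that agrees with $a$ on $S$ and with $b$ on $S^c$.

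If $P\in\cL_\fC$, a tuple can be changed outside $S$ so that $P$ is uniformly small there. Therefore
\begin{equation}\label{eq.stalk}
P^{M_U}(\bar a)=\inf\{P^M(\bar b): \bar b=_S\bar a\text{ for some }S\in U\}\qquad(P\in\cL_\fC).
\end{equation}

An iterated reduced product $\prod_\cJ\prod_{\cI_j}A_{ij}$ is the reduced product of the $A_{ij}$ over the ideal of sets $X$ whose sections satisfy $\{j:X_j\notin\cI_j\}\in\cJ$. The limit superior over this ideal is the iterated limit superior. Hence an ultraproduct of ultraproducts is an ultraproduct, and the diagonal embedding of $M$ into a reduced power of $M$ preserves every $\hat\phi$. Splitting each positive section shows that an ultrapower of an atomless $M$ is atomless. Splitting the set of indices of positive sections shows that $M^\bbN/\Fin$ is always atomless.

\subsection{Recognizing coordinates}\label{S.rec}

\begin{definition}[{\cite{DFV,FGT}}]
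An isomorphism $\Phi\colon M\to N$ between reduced products \emph{respects coordinates} if there is an isomorphism $\alpha\colon\bbB_M\to\bbB_N$ such that
\[
a=_Sb\iff\Phi(a)=_{\alpha(S)}\Phi(b)
\]
for all $a,b,S$. If every such $\Phi$ respects coordinates, $\fC$ \emph{recognizes coordinates}.
\end{definition}

It is equivalent to require only the forward implication, since $\Phi$ is then the product of the maps induced on $M\rs S$ and $M\rs S^c$, and both must be injective.

If $\fC$ is degenerate, some ultraproduct $A$ is a single point, and the isomorphism $A\cong A\times A$ does not respect coordinates. From now on we assume that $\fC$ is nondegenerate, and we fix $\delta>0$ smaller than all diameters. Then every $M$ contains a pair at distance at least $\delta$ in every coordinate. Consequently $S\leq S'$ if and only if $=_{S'}$ implies $=_S$.

\begin{lemma}\label{L.hat}
An isomorphism that respects coordinates preserves $\hat\phi$ for every $\cL_\fC$-formula $\phi$.
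\end{lemma}

\begin{proof}
By \eqref{eq.stalk}, it induces an isomorphism between the $\cL_\fC$-reducts of $M_U$ and $N_{\alpha(U)}$ for every $U$.
\end{proof}

\subsection{$h$-formulas}\label{S.h}
The classical $h$-formulas are generated from atomic formulas by $\wedge$, $\exists$, $\forall$ and the operation $(\exists y)\phi\wedge(\forall y)(\phi\to\psi)$. Such a formula holds in a reduced product if and only if it holds in almost all coordinates (\cite{Pa}).

\begin{definition}
The \emph{continuous $h$-formulas} are generated from atomic formulas by nondecreasing continuous unary connectives, $\max$, $\inf_y$, and the operation
\[
\mathsf H_y(\phi,\psi)=\max\bigl(\inf_y\phi,\ \sup_y\min(-\phi,0,\psi)\bigr).
\]
\end{definition}

Fronteau allows other nonincreasing connectives in place of $-\phi$, but this case is all we need. The next two lemmas are versions of results in \cite{Fr}, which follow Palyutin and Palmgren in the discrete case. We include proofs for our smaller class of formulas.

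\begin{lemma}\label{L.Los}
If $\chi$ is a continuous $h$-formula, then $\chi^M=\hat\chi$ in every reduced product $M$.
\end{lemma}

\begin{proof}
We use induction and suppress the parameters. The limit superior commutes with $\max$ and with nondecreasing continuous functions. It commutes with $\inf_y$ because witnesses can be chosen coordinatewise. Let $\chi=\mathsf H_y(\phi,\psi)$ and $\theta=\min(-\phi,0,\psi)$.

Suppose $\hat\chi<r<\chi^M$. Then $(\inf_y\phi)^M<r$, so $\theta^M(c)>r$ for some $c$. Thus $r<0$, we have $\phi(c_i)<-r$ for almost all $i$, and $\psi(c_i)>r$ on a positive set. This gives $\hat\chi\geq r$, a contradiction.

Suppose $\chi^M<r<\hat\chi$. Choose $c$ with $\phi(c_i)<r$ for almost all $i$. On a positive set there are $c'_i$ with $\theta(c_i')>r$, and in particular $r<0$. Put $c_i'=c_i$ elsewhere. Then $\phi^M(c')\leq -r$ and $\psi^M(c')\geq r$. This gives $\chi^M\geq r$, a contradiction.
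\end{proof}

\begin{lemma}\label{L.QE}
Let $M$ and $N$ be atomless reduced products. If $\bar a\in M$ and $\bar b\in N$ give the same value to every continuous $h$-formula, then $(M,\bar a)\equiv(N,\bar b)$.
\end{lemma}

\begin{proof}
Denote the hypothesis by $\bar a\equiv_h\bar b$. We claim that for each $c\in M$ there is $c'$ in an ultrapower of $N$ with $\bar ac\equiv_h\bar bc'$. Since that ultrapower is again an atomless reduced product, the lemma follows by induction on formulas, simultaneously for all $M$ and $N$.

It suffices to match, within $2\eps$ and by an element of $N$, the values of finitely many $h$-formulas $\phi_1,\dots,\phi_m$. After adding constants we may assume $\phi_j(\bar a,c)=0$. Let $\phi=\max_j\phi_j-\eps$. At $\bar a$, and hence at $\bar b$, we have $\inf_y\phi\leq-\eps$ and $\mathsf H_y(\phi,\phi_j)=0$. So there are $c^j\in N$ with $\phi(\bar b,c^j)<\eps$ and $\phi_j(\bar b,c^j)>-\eps$.

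By Lemma~\ref{L.Los}, $\phi_j(\bar b_i,c^j_i)>-\eps$ on a positive set $S_j$. As $N$ is atomless, we can shrink these sets to pairwise disjoint positive sets. Let $c'$ agree with $c^j$ on $S_j$ and with $c^1$ elsewhere. Then $-\eps\leq\phi_j(\bar b,c')\leq2\eps$ for all $j$.
\end{proof}

\section{Proof of Theorem~\ref{T.metric}}\label{S.metric}

\subsection{Invariance implies $h$-definability}
The following is related to Omarov's theorem (see \cite[\S 2.3]{FGT}) and to Fronteau's preservation theorem, but it does not assume that $\hat\phi$ is definable. The idea of testing recognition on isomorphic ultrapowers is taken from \cite[\S 3.2]{FGT}.

\begin{proposition}\label{P.invariant}
A formula $\phi(\bar x)$ is $h$-definable if and only if every isomorphism between reduced products preserves $\hat\phi$.
\end{proposition}

\begin{proof}
The direct implication follows from Lemma~\ref{L.Los}. For the converse, let $X$ be the space of types in $\bar x$ realized in ultraproducts. It is compact, and formulas are continuous functions on it. We may assume $\min_X\phi=0$. For $r\geq0$ let $F_r=\{p\in X:\phi(p)\leq r\}$.

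We claim that for $q\notin F_r$ some $h$-formula $\psi$ satisfies $\psi(q)>\max_{F_r}\psi$. Suppose not. Realize each $p\in X$ by a tuple $\bar a_p$ in an ultraproduct $A_p$, and let
\[
M=\Bigl(\prod_{p\in F_r}A_p\Bigr)^{\bbN}\Big/\Fin,\qquad
N=\Bigl(\prod_{p\in F_r\cup\{q\}}A_p\Bigr)^{\bbN}\Big/\Fin .
\]
These are atomless reduced products. Let $\bar a\in M$ and $\bar b\in N$ be the diagonal images of $(\bar a_p)_p$. For every formula $\theta$ we have $\hat\theta(\bar a)=\max_{F_r}\theta$ and $\hat\theta(\bar b)=\max_{F_r\cup\{q\}}\theta$. By our supposition and Lemmas~\ref{L.Los} and~\ref{L.QE}, $(M,\bar a)\equiv(N,\bar b)$. Some isomorphism between ultrapowers of $M$ and $N$ therefore sends $\bar a$ to $\bar b$. But $\hat\phi(\bar a)\leq r<\hat\phi(\bar b)$. This contradiction proves the claim.

Fix $\eps>0$ and $q\in X$. If $\phi(q)\leq\eps$, let $\psi_q=0$. Otherwise apply the claim with $r=\phi(q)-\eps$. Composing with a nondecreasing connective, we get an $h$-formula $\psi_q$ with values in $[0,r]$ that vanishes on $F_r$ and equals $r$ at $q$. In both cases $\psi_q\leq\phi$ on $X$, and $\psi_q>\phi-2\eps$ near $q$. By compactness, the maximum of finitely many $\psi_q$ is within $2\eps$ of $\phi$.
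\end{proof}

\begin{lemma}\label{L.discrete}
Let $\fC$ be discrete. A first-order formula that is satisfiable in $\fC$ is $h$-definable if and only if it is equivalent in $\fC$ to a classical $h$-formula.
\end{lemma}

\begin{proof}
A classical $h$-formula $\phi$ satisfies $\hat\phi=\phi^M$, so it is $h$-definable by Proposition~\ref{P.invariant}.

Conversely, a continuous $h$-formula $\chi$ takes finitely many values on discrete structures. We check by induction that each condition $\chi\leq r$, and hence each condition $\chi<r$, is either unsatisfiable or expressed by a classical $h$-formula. Only $\chi=\mathsf H_y(\phi,\psi)$ needs comment. For $r\geq0$ the condition is $(\exists y)\,\phi\leq r$. For $r<0$ it is
\[
(\exists y)\,\phi\leq r\ \wedge\ (\exists y)\,\phi<-r\ \wedge\ (\forall y)(\phi<-r\to\psi\leq r),
\]
which is unsatisfiable if one of its constituents is. Finally, if $\chi$ approximates a first-order formula within $1/3$, then that formula is equivalent to $\chi\leq1/2$.
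\end{proof}

\subsection{Proof of the equivalences}

\begin{proof}[Proof of Theorem~\ref{T.metric}]
Lemma~\ref{L.hat} and Proposition~\ref{P.invariant} give (1)$\Rightarrow$(4), and (4)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). For $a,a'\in M$ let $|a,a'|$ be the continuous function $U\mapsto d^{M_U}(a,a')$ on the Stone space of $\bbB_M$. Let $\Lambda_M$ be the set of these functions. Choosing between pairs coordinatewise shows that $\Lambda_M$ is closed under $\max$, $\min$, and multiplication by the indicators $1_S$. It contains a strictly positive function.

If $\rho$ is the formula in (3), then $\hat\rho(a,a',b,b')=0$ if and only if $|b,b'|\leq|a,a'|$. So an isomorphism $\Phi\colon M\to N$ induces a lattice isomorphism $\beta\colon\Lambda_M\to\Lambda_N$ by $\beta|a,a'|=|\Phi a,\Phi a'|$. Taking a maximum of two functions, choose $g$ such that both $g$ and $\beta g$ are strictly positive. The complemented elements of the interval $[0,g]$ are exactly the functions $g1_S$, and likewise for $\beta g$. Hence $\beta(g1_S)=(\beta g)1_{\alpha(S)}$ for an isomorphism $\alpha\colon\bbB_M\to\bbB_N$. Since $a=_Sb$ is equivalent to $\min(|a,b|,g1_S)=0$, the map $\Phi$ respects coordinates.

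(4)$\Rightarrow$(2). For every $\cL_\fC$-formula $\phi$, Lemma~\ref{L.Los} shows that $\hat\phi$ is a definable predicate, with the same definition in all reduced products. Let $u\colon[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,\delta/3]$ and to $0$ on $[2\delta/3,1]$. For $P\in\cL_\fC$ put
\[
\gamma(z,z')=\tfrac3\delta\min\bigl(d(z,z'),\,\delta\dm d(z,z')\bigr),\qquad
\theta_P(z,z',\bar x)=u(d(z,z'))P(\bar x).
\]
If $\hat\gamma(c,c')<1$, then $d(c_i,c'_i)\notin[\delta/3,2\delta/3]$ for almost all $i$. Hence $\hat\theta_P(c,c',\cdot)=P_S$, where $S=\{i:d(c_i,c_i')<\delta/3\}$. Every $S$ arises in this way from a pair with $\hat\gamma(c,c')=0$.

Let $[c,c']$ be the canonical parameter of $\hat\theta_d(c,c',\cdot)$. The imaginary sort of these parameters carries the supremum metric and has diameter at most $1$. Identify $S$ with the parameter of $d_S$. Then $\bbB_M$ is a definable subset of this sort, because the distance from $\zeta$ to it is
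\[
\inf_{z,z'}\bigl(d(\zeta,[z,z'])+\hat\gamma(z,z')\bigr).
\]
The order is defined by $\sup_{x,y}(d_S(x,y)\dm d_{S'}(x,y))$, which is $0$ if $S\leq S'$ and at least $\delta$ otherwise. Finally,
\[
P_S(\bar x)=\inf_{z,z'}\bigl(\hat\theta_P(z,z',\bar x)+\hat\gamma(z,z')+\delta^{-1}d(S,[z,z'])\bigr).
\]
This interprets the quotients and the quotient maps, uniformly in $S$ and $M$.

(2)$\Rightarrow$(1). An isomorphism extends to the imaginary sorts. There it induces an isomorphism of the Boolean algebras that is compatible with the quotient maps.
\end{proof}

\section{Proof of Theorem~\ref{T.three}}\label{S.three}

\subsection{Taylor operations and shears}

\begin{definition}\label{D.Taylor}
An $n$-ary operation $t$, given on every member of $\fC$, is a \emph{Taylor operation} if $t(x,\dots,x)=x$ and for each $i\leq n$ the class satisfies an identity $t(\bar\xi)=t(\bar\eta)$, where $\bar\xi,\bar\eta\in\{x,y\}^n$, $\xi_i=x$ and $\eta_i=y$. We call this the \emph{$i$-th identity}. If $t$ is given by a term, it is a \emph{Taylor term}. In the discrete case, $t$ is \emph{$h$-definable} if a single classical $h$-formula defines its graph throughout $\fC$.
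\end{definition}

Every commutative idempotent binary operation is a Taylor operation. So is every operation with $t(x,y,y)=t(y,y,x)=x$, for example $xy^{-1}z$ in groups.

The next lemma is the main tool of this section. The commutativity argument in its proof is Taylor's (\cite{Ta}).

\begin{lemma}\label{L.Taylor}
Suppose $\fC$ is full and has a Taylor term $t$. Let $B,C,D$ be reduced products, and let $p\colon D\times C\times C\times B\to B$ be a homomorphism such that $p(w,c,c,b)=b$ for all $w,c,b$. Then $s(c,c',b)=p(w,c,c',b)$ does not depend on $w$, and $s$ is a shear. The maps $\sigma_{c,c'}=s(c,c',\cdot)$ satisfy
\begin{equation}\label{eq.cocycle}
\sigma_{c,c'}\sigma_{c',c''}=\sigma_{c,c''}.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in D\times C\times C$ let $\tau(v)=p(v,\cdot)$. Let $\Sigma$ be the monoid of self-maps of $B$ generated by these maps. Since $p$ preserves $t$,
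\[
t(\tau(v_1)b_1,\dots,\tau(v_n)b_n)=\tau(t(\bar v))\,t(\bar b).
\]
Some $\tau(v)$ is the identity. Use this $v$ in all places but the $i$-th, and iterate. This gives, for each $\sigma\in\Sigma$, an element $\lambda_i\sigma\in\Sigma$ with
\[
t(b_1,\dots,\sigma b_i,\dots,b_n)=(\lambda_i\sigma)\,t(\bar b)\quad\text{for all }\bar b.
\]
Since $t$ is onto, $\lambda_i\sigma$ is unique, $\lambda_i$ is an endomorphism of $\Sigma$, and the ranges of $\lambda_i$ and $\lambda_j$ commute for $i\neq j$. Idempotence of $t$ and the two displayed formulas give
\begin{equation}\label{eq.lambda}
\sigma=\prod_j\lambda_j\sigma,\qquad\tau(t(\bar v))=\prod_j\lambda_j\tau(v_j).
\end{equation}

\emph{$\Sigma$ is commutative.} Substitute $x=\sigma b$ and $y=b$ in the $i$-th identity. We get $\prod_{j\in J}\lambda_j\sigma=\prod_{j\in K}\lambda_j\sigma$ for sets $J\ni i$ and $K\not\ni i$. Hence
\[
\sigma=\prod_{j\in K}\lambda_j\sigma\prod_{j\notin J}\lambda_j\sigma .
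\]
The index $i$ does not occur here, so $\sigma$ commutes with the range of $\lambda_i$. This holds for every $i$, so $\sigma$ is central by \eqref{eq.lambda}. We now write $\Sigma$ additively.

\emph{$\Sigma$ is a group.} Substituting $c,c'$ in the $i$-th identity gives $\bar\xi,\bar\eta\in C^n$ with $t(\bar\xi)=t(\bar\eta)$, $\xi_i=c$ and $\eta_i=c'$. By \eqref{eq.lambda}, $\sum_j\lambda_j\tau(w,\xi_j,\eta_j)=0$. So $\lambda_i\tau(w,c,c')$ is invertible. Summing over $i$, so is $\tau(w,c,c')$.

Next let $X,Y$ be reduced products and suppose $\kappa\colon X\times Y\to\Sigma$ satisfies $\kappa(t(\bar x),t(\bar y))=\sum_j\lambda_j\kappa(x_j,y_j)$. We claim that $\kappa(x,y)-\kappa(x',y)$ does not depend on $y$. Substitute $x,x'$ in the $i$-th identity to get $\bar\xi,\bar\eta\in X^n$. For all $\bar y\in Y^n$,
\[
\sum_j\lambda_j\bigl(\kappa(\xi_j,y_j)-\kappa(\eta_j,y_j)\bigr)=0.
\]
Varying only $y_i$ shows that $\lambda_i(\kappa(x,y)-\kappa(x',y))$ does not depend on $y$. Summing over $i$ proves the claim.

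Apply the claim to $\tau$ with $X=D$ and $Y=C\times C$. The difference vanishes when $y=(c,c)$, so $p$ does not depend on $w$. Now apply it to $\kappa(c,c')=\sigma_{c,c'}$. We get $\sigma_{c,c''}-\sigma_{c',c''}=\sigma_{c,c'}-\sigma_{c',c'}$, which is \eqref{eq.cocycle}.

The map $s$ commutes with the function symbols. It does not increase a predicate $P$, because by fullness we can choose $\bar w$ with $P^D(\bar w)$ arbitrarily small. So $(c,c',b)\mapsto(c,c',s(c,c',b))$ is a homomorphism. By \eqref{eq.cocycle}, the homomorphism $(c,c',b)\mapsto(c,c',s(c',c,b))$ is its inverse.
\end{proof}

In particular, under these hypotheses every homomorphism $s\colon C\times C\times B\to B$ with $s(c,c,b)=b$ is a shear.

\subsection{Decompositions of reduced products}
A structure is \emph{indecomposable} if it has more than one point and is not a product of two structures with more than one point. A \emph{decomposition operation} on $M$ is a homomorphism $f\colon M^2\to M$ such that
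\begin{equation}\label{eq.dec}
f(x,x)=x,\qquad f(f(x,y),f(z,w))=f(x,w).
\end{equation}
The maps $f_S$ are examples. We recall the standard facts (cf.\ \cite{CJT}). The relations $x\sim_1y\Leftrightarrow f(x,y)=y$ and $x\sim_2y\Leftrightarrow f(x,y)=x$ are congruences, and $f(x,y)$ is the unique $z$ with $x\sim_1z\sim_2y$. Define predicates on $M/{\sim_k}$ by taking infima over representatives. The two quotients are then isometric to the closed sets $f(M,c)$ and $f(c,M)$, for any $c$. Moreover $M\cong M/{\sim_1}\times M/{\sim_2}$, since $\bar b\sim_1\bar a\sim_2\bar c$ implies $P(\bar a)\leq\max(P(\bar b),P(\bar c))$. Thus on an indecomposable structure $f$ is one of the two projections.

\begin{theorem}\label{T.shear}
A full nondegenerate class of metric structures with a Taylor term recognizes coordinates if and only if
\begin{enumerate}[label=(\roman*)]
\item every ultraproduct is indecomposable, and
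\item every shear of an ultraproduct along a reduced product is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose an ultraproduct decomposes as $A=A_1\times A_2$. The automorphism of $A\times A$ that exchanges the two copies of $A_1$ sends some pair differing in one coordinate to a pair differing in both. So it does not respect coordinates.

Suppose next that the automorphism of $C\times C\times B$ given by a shear $s$ respects coordinates via $\alpha$. Let $S$ correspond to $C\times C$. The automorphism preserves $=_S$, so $\alpha$ fixes $S$ and $S^c$. From $(c,c,b)=_{S^c}(c,c',b)$ we get $s(c,c',b)=b$. Thus (i) and (ii) are necessary.

Now assume (i) and (ii). We show that every decomposition operation $f$ on a reduced product $M$ is of the form $f_S$. This suffices. Indeed, an isomorphism $M\to N$ then carries the operations $f_S$ of $M$ onto those of $N$, and $f_S$ determines $=_S$, since $a=_Sb$ is equivalent to $f_S(a,b)=b$. The resulting bijection $\bbB_M\to\bbB_N$ is an order isomorphism by \S\ref{S.rec}.

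\emph{Step 1. Every shear $s$ of a reduced product $B$ along a reduced product $C$ is trivial.} For $0<S<1$ in $\bbB_B$, apply Lemma~\ref{L.Taylor} to the $B\rs S$-component of $s$, with $D=B\rs S^c$. It shows that $b=_Sb'$ implies $s(c,c',b)=_Ss(c,c',b')$. By \eqref{eq.stalk}, for every $U$ and every predicate $P$,
\[
P^{B_U}(s(\bar c,\bar c',\bar b))\leq\max\bigl(P^C(\bar c),P^C(\bar c'),P^{B_U}(\bar b)\bigr).
\]
So $s$ induces a homomorphism $C\times C\times B_U\to B_U$. This is a shear, and it is trivial by (ii). As $U$ was arbitrary, $s$ is trivial.

\emph{Step 2. The operation $f$ is compatible with every $=_S$.} We may assume $0<S<1$. Write $M=B\times C$ with $B=M\rs S$ and $C=M\rs S^c$. The $C$-component of $f((b,c),(b',c))$ is a shear of $C$ along $B$. By Step~1,
\[
f((b,c),(b',c))=(g_c(b,b'),c)
\]
for some operations $g_c$ on $B$, and these satisfy \eqref{eq.dec}. The maps sending $(w,c,c',b)\in B\times C\times C\times B$ to
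\[
g_{c'}(g_c(b,w),b)\qquad\text{and}\qquad g_{c'}(b,g_c(w,b))
\]
are homomorphisms, and they equal $b$ when $c=c'$. By Lemma~\ref{L.Taylor} and Step~1 they always equal $b$. For $u=g_c(b,b')$ this says that $g_{c'}(u,b)=b$ and $g_{c'}(b',u)=b'$. Hence
\[
g_{c'}(b,b')=g_{c'}(g_{c'}(u,b),g_{c'}(b',u))=u.
\]
Thus $g=g_c$ does not depend on $c$. By symmetry, $f((b,c),(b,c'))=(b,h(c,c'))$ for an operation $h$ on $C$. With $u=g(b,b')$ and $v=h(c,c')$ we have
\[
(b,c)\sim_1(u,c)\sim_1(u,v)\sim_2(u,c')\sim_2(b',c').
\]
Therefore $f=g\times h$, as required.

\emph{Step 3.} By Step~2 and \eqref{eq.stalk}, $f$ induces a decomposition operation on each $M_U$. By (i) this is a projection. Choose $a,b\in M$ at distance at least $\delta$ in every coordinate, and let $S=\{i:d(f(a,b)_i,a_i)<\delta/2\}$. The induced operation is the first projection exactly when $S\in U$. So $f$ and $f_S$ agree in every $M_U$, and $f=f_S$.
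\end{proof}

The next corollary applies, for instance, to $\mathrm C^*$-algebras. It is a relative of the classical fact that the $M$-projections of a Banach space commute (see \cite[Chapter~I]{HWW}).

\begin{corollary}
Let $\fC$ be a full class of unit balls of nonzero Banach spaces, with the metric $\frac12\|x-y\|$, the midpoint operation, and any further structure. Then $\fC$ recognizes coordinates if and only if its ultraproducts are indecomposable.
\end{corollary}

\begin{proof}
The midpoint is a Taylor term. For a shear $s$, the expression
\[
\tfrac12(s(c,c',b)+b')=s\bigl(c,\tfrac12(c'+c),\tfrac12(b+b')\bigr)
\]
is symmetric in $b$ and $b'$. So $s(c,c',\cdot)$ is a translation of a bounded set into itself, and hence the identity.
\end{proof}

\subsection{Reduction to three factors}

\begin{lemma}\label{L.local}
Let $\fC$ be full and discrete, with a Taylor term. Suppose an ultraproduct $B$ has a nontrivial shear $s$ along a reduced product $C$. Then some ultrapower of $B$ has a nontrivial shear along some $C_U$.
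\end{lemma}

\begin{proof}
For $S\in\bbB_C$ put
\[
\sigma^S_{c,c'}(b)=s(f_S(c,w),f_S(c',w),b).
\]
By Lemma~\ref{L.Taylor} this does not depend on $w\in C$ and defines a shear. It depends only on the restrictions of $c$ and $c'$ to $S$. Let $S$ and $S'$ be disjoint, and put $c_1=f_S(c',c)$ and $c_2=f_{S\cup S'}(c',c)$. Using \eqref{eq.cocycle}, and taking $w=c$ or $w=c_1$, we get
\[
\sigma^{S\cup S'}_{c,c'}=\sigma_{c,c_2}=\sigma_{c,c_1}\sigma_{c_1,c_2}=\sigma^S_{c,c'}\sigma^{S'}_{c,c'}.
\]
Fix $a,a'\in C$ and $b_0\in B$ with $s(a,a',b_0)\neq b_0$. By the last formula, every finite partition $\pi$ of the unit of $\bbB_C$ has a piece $S(\pi)$ such that $\sigma^{S(\pi)}_{a,a'}(b_0)\neq b_0$.

Let $V$ be an ultrafilter on the set of finite partitions that contains, for each partition, the set of its refinements. Then
\[
U=\bigl\{S:\{\pi:S(\pi)\leq S\}\in V\bigr\}
\]
is an ultrafilter of $\bbB_C$. On the ultrapower $B^V$ define
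\[
s^*(c,c',[b_\pi]_\pi)=[\sigma^{S(\pi)}_{c,c'}(b_\pi)]_\pi .
\]
This is a homomorphism $C\times C\times B^V\to B^V$. For each $S\in U$ it depends only on the restrictions of $c,c'$ to $S$. By \eqref{eq.stalk} it induces a homomorphism $C_U\times C_U\times B^V\to B^V$. This is a shear, and $s^*(a,a',b_0)\neq b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.three}]
(1)$\Rightarrow$(2). Let $t(x,y,z)$ be $z$ if $x=y$, and $x$ otherwise. Then $t(x,y,y)=t(y,y,x)=x$. The graph of $t$ is defined using only equality, so $t$ is $h$-definable by Theorem~\ref{T.metric} and Lemma~\ref{L.discrete}. The second assertion holds because $A\times A\times B$ is a reduced product.

(2)$\Rightarrow$(3). Use the automorphisms from the first two paragraphs of the proof of Theorem~\ref{T.shear}, extending the first by the identity on $B$.

(3)$\Rightarrow$(1). Add a symbol for the Taylor operation. In every reduced product, the $h$-formula for its graph defines the coordinatewise operation. So the expansion does not change the isomorphisms between reduced products, and it creates no new decompositions or shears. Now apply Lemma~\ref{L.local} and Theorem~\ref{T.shear}.
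\end{proof}

\begin{corollary}
Let $A$ be a finite discrete structure with at least two elements, no empty relations, and a Taylor term. Then $A$ recognizes coordinates if and only if $\Aut(A^3)$ is the natural copy of $\Aut(A)\wr\Sym_3$.\qed
\end{corollary}

\section{Groups recognizing coordinates}\label{S.groups}

\begin{definition}\label{D.kdec}
A group is \emph{$k$-decomposable} if it satisfies
\[
(\exists a_0,b_0)(\forall g_1)(\exists a_1,b_1)\cdots(\forall g_k)(\exists a_k,b_k)\ \theta_k,
\]
where the quantifier-free formula $\theta_k$ says the following.
\begin{itemize}
\item $a_0\neq e$, $b_0\neq e$, and $g_j=a_jb_j$ for $1\leq j\leq k$.
\item Every $a_i$ commutes with every $b_j$.
\item Only $e$ is the value both of a group word of length at most $k$ in the $a_i$ and of such a word in the $b_j$.
\end{itemize}
\end{definition}

This property becomes stronger as $k$ increases.

\begin{lemma}\label{L.kdec}
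Let $\fC$ be a class of nontrivial groups. All ultraproducts are indecomposable if and only if, for some $k$, no member of $\fC$ is $k$-decomposable.
\end{lemma}

\begin{proof}
A decomposable ultraproduct is $k$-decomposable for every $k$. By \L o\'s's theorem, for every $k$ so is some member of $\fC$.

Conversely, suppose $G_k\in\fC$ is $k$-decomposable for each $k\geq1$, and fix Skolem functions witnessing this. In a nonprincipal ultraproduct $G$ of the $G_k$ they yield elements $a_0,b_0$ and functions $a_j(g_1,\dots,g_j)$, $b_j(g_1,\dots,g_j)$ such that all $\theta_k$ hold for every sequence $(g_j)$. By bookkeeping, choose this sequence to enumerate a countable elementary subgroup $G_0$ that contains all the resulting $a_j$ and $b_j$. Then
\[
G_0=\langle a_j:j\geq0\rangle\times\langle b_j:j\geq0\rangle,
\]
and both factors are nontrivial. By the Keisler--Shelah theorem some ultrapower of $G$ is decomposable.
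\end{proof}

\begin{lemma}\label{L.hom}
All homomorphisms $G\to Z(H)$, for ultraproducts $G$ and $H$, are trivial if and only if (a) or (b) of Theorem~\ref{T.groups} holds for some $n$ and $k$.
\end{lemma}

\begin{proof}
Conditions (a) and (b) pass to ultraproducts, and each forces these homomorphisms to be trivial. For the converse, write $G'$ for the commutator subgroup. There are two cases.

Suppose first that $G/G'$ is a torsion group for every ultraproduct $G$. The orders of elements of these groups are bounded. Otherwise, an ultraproduct of examples with orders tending to infinity would contain an element no positive power of which is a product of commutators. Let $n$ be the least common multiple of these orders. There is $k$ such that every $n$-th power in every member of $\fC$ is a product of $k$ commutators, since otherwise some ultraproduct $G$ would contain $g$ with $g^n\notin G'$. If a prime $p$ divides $n$, then some $G/G'$ has bounded exponent and an element of order $p$, so it maps onto $\bbZ/p\bbZ$. Hence no member of $\fC$ has a central element of order $p$. This gives (b).

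Suppose now that some $G/G'$ has an element of infinite order. Since $\bbQ$ is divisible, there is a homomorphism $G\to\bbQ$ with $1$ in its range. If for each $j$ there were $H_j\in\fC$ and $z_j\in Z(H_j)$ with $z_j^{j!}\neq e$, then $q\mapsto[z_j^{q\cdot j!}]_j$ would be a homomorphism from $\bbQ$ into the center of a nonprincipal ultraproduct, not vanishing at $1$. This is impossible, so the orders of central elements of members of $\fC$ are bounded. Let $n$ be their least common multiple.

If a prime $p$ divides $n$, then some center contains $\bbZ/p\bbZ$, so no ultraproduct maps onto $\bbZ/p\bbZ$. The abelianization of every ultraproduct is therefore $p$-divisible for all such $p$, and hence $n$-divisible. So every element of every ultraproduct is a product of an $n$-th power and some commutators. As before, the number of commutators needed is bounded. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.groups}]
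Let $s$ be a shear of $H$ along $G$, and let $\phi(g)=s(g,e,e)$. Then $\phi$ is a homomorphism, $\phi(g)$ commutes with every $h=s(e,e,h)$, and
\begin{equation}\label{eq.groupshear}
s(g,g',h)=\phi(g)\phi(g')^{-1}h.
\end{equation}
Conversely, this formula defines a shear for every homomorphism $\phi\colon G\to Z(H)$. So (1)$\Leftrightarrow$(2) is a case of Theorem~\ref{T.three}. Lemmas~\ref{L.kdec} and~\ref{L.hom} give (2)$\Leftrightarrow$(3), on taking the larger of the two values of $k$.
\end{proof}

\begin{corollary}\label{C.finite}
A finite set $\fC$ of nontrivial finite groups recognizes coordinates if and only if its members are indecomposable and $|G/G'|$ is coprime to $|Z(H)|$ for all $G,H\in\fC$.\qed
\end{corollary}

For example, the central product of two copies of $\mathrm{SL}(2,5)$ recognizes coordinates. It is perfect, and it is indecomposable because each nontrivial normal subgroup contains its center. It has nontrivial center and two commuting nonabelian normal subgroups, and it is not covered by the criteria in \cite[\S 4]{FGT}.

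\section{Limiting examples}\label{S.limiting}

\subsection{Two factors are not enough}

\begin{example}\label{E.two}
Let $A$ be the group $\bbZ/2\bbZ$ with a constant for $1$. An automorphism of $A^2$ fixes $(0,0)$ and $(1,1)$, so it is the identity or the exchange of coordinates. However, $(x,y,z)\mapsto(x,y,x+y+z)$ is an automorphism of $A^3$.
\end{example}

\subsection{Direct products are not enough in general}
The next example shows that the Taylor operation cannot be omitted from Theorem~\ref{T.three}. It also separates recognition from the notion of recognition in products of \cite[\S 8.2]{FGT}, even for elementary classes.

\begin{proposition}\label{P.noTaylor}
There is a finitely axiomatized theory $T$ in two unary functions such that all isomorphisms between direct products of models of $T$ respect coordinates, but $T$ does not recognize coordinates.
\end{proposition}

\begin{proof}
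Call the functions $l$ and $r$, and put $F(a,b)=\{z:l(z)=a,\ r(z)=b\}$. The theory $T$ says that there are at least three elements, that $|F(a,a)|=1$, and that $|F(a,b)|=2$ for $a\neq b$.

In a direct product of models, $|F(a,b)|=2^{|\Delta(a,b)|}$, where $\Delta(a,b)=\{i:a_i\neq b_i\}$. Call $(a,b)$ an \emph{edge} if $|F(a,b)|=2$, and call the unique element of $\Delta(a,b)$ its \emph{direction}. Edges $(a,a')$ and $(b,b')$ have the same direction if and only if there is an edge $(z,z')$ with $z\in F(a,b)$ and $z'\in F(a',b')$. For arbitrary $a$ and $b$, we have $i\in\Delta(a,b)$ if and only if $F(a,b)$ contains an edge of direction $i$. Thus an isomorphism induces a bijection of the index sets that preserves $\Delta$, and so it respects coordinates.

Now let $A_0=\{0,1\}$, with $l$ and $r$ the identity. Obtain $A_{k+1}$ from $A_k$ by adding new elements so that $F(a,b)$ has the required size for all $a,b\in A_k$. Then $A=\bigcup_kA_k$ is a model of $T$. Let $N$ and $N_k$ be the structures of locally constant functions from the Cantor space to $A$ and $A_k$, so that $N=\bigcup_kN_k$. A classical $h$-formula holds in $N$ if and only if it holds at every point. This follows by the usual induction, choosing witnesses constant on the pieces of a clopen partition on which the parameters are constant. If $T$ recognized coordinates, then by Theorem~\ref{T.metric} and Lemma~\ref{L.discrete} all automorphisms of $N$ would preserve the relation $\Delta(b,b')\subseteq\Delta(a,a')$.

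In $N$, the set $F(a,b)$ is a singleton if $a=b$ and countably infinite otherwise. Moreover, $N_{k+1}\setminus N_k$ is the disjoint union of those $F(a,b)$, with $a,b\in N_k$, that do not meet $N_k$. Hence each automorphism of $N_k$ extends to $N_{k+1}$, and each permutation of $N_0$ extends to an automorphism of $N$. A permutation that fixes the constant $0$ and exchanges the constant $1$ with a nonconstant function does not preserve the relation above.
\end{proof}

\subsection{Finitely many factors are not enough for metric structures}

\begin{proposition}\label{P.diffuse}
There is a full nondegenerate class $\fC$ of metric groups with operators that does not recognize coordinates, although all isomorphisms between finite products of its ultraproducts respect coordinates.
\end{proposition}

\begin{proof}
Let $K$ be the Cantor space with its usual measure $\mu$. Add to the language of groups a unary symbol for each clopen $E\subseteq K$. For $x\in K$ let $A_x$ be the discrete group $\Sym_3$, on which $E$ acts as the identity if $x\in E$ and as the trivial endomorphism otherwise. Let $H$ be the measure algebra of $\mu$ under symmetric difference $+$, with metric $\mu(a+b)$ and with $E$ acting by intersection. Let $\fC=\{H\}\cup\{A_x:x\in K\}$.

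Each ultraproduct is isomorphic to some $A_x$ or is an ultrapower $H^*$ of $H$, which is an atomless probability algebra. For the assertion about finite products, it is therefore enough to show that each finite subclass satisfies (i) and (ii) of Theorem~\ref{T.shear}.

The groups $A_x$ are indecomposable. So is $H^*$: it has exactly one point at distance $1$ from $0$, which cannot happen in a nontrivial product of diameter $1$. Shears have the form \eqref{eq.groupshear}, with $\phi$ commuting with the operators. Shears of $A_x$ are trivial because $A_x$ is centerless.

Consider a shear of $H^*$ along a reduced product $C$ from the finite subclass. Then $C$ is a finite product of reduced powers. If $c$ lies in a reduced power of $A_x$, then $\phi(c)\subseteq E$ for every $E\ni x$, so $\phi(c)=0$. If $c$ lies in a reduced power of $H$ and $d(c,0)\leq1/2$, then
\[
\mu(\phi(c)+b)\leq\max(1/2,\mu(b))\qquad\text{for all }b\in H^*.
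\]
Taking $b=0$ gives $\mu(\phi(c))\leq1/2$. Taking $b$ of measure $1/2$ disjoint from $\phi(c)$ then gives $\phi(c)=0$. These elements generate $C$, so the shear is trivial.

Now let $C=\prod_{x\in K}A_x$. By Sikorski's theorem that complete Boolean algebras are injective, the natural map from the clopen sets to $H$ extends to a Boolean homomorphism $\beta\colon\cP(K)\to H$. The map $\phi(c)=\beta(\{x:c_x\text{ is odd}\})$ is a nontrivial group homomorphism that commutes with the operators. Since $C$ is discrete, \eqref{eq.groupshear} defines a nontrivial shear of $H$ along $C$.
\end{proof}

\subsection{Trivial center is not enough}

\begin{proposition}\label{P.centerless}
There is a countable indecomposable metabelian group with trivial center that does not recognize coordinates.
\end{proposition}

\begin{proof}
For $n\geq1$ let $T_n$ be the set of strictly decreasing sequences of $n$ ordinals below $\omega^2$. Let $\Omega_n=2^{T_n}$ with the product topology, and define $\iota_n\colon\Omega_n\to\Omega_{n+1}$ by $(\iota_n\xi)(t)=\xi(t\rs n)$. Let $X$ be the disjoint union of the \emph{levels} $\Omega_n\times\{0,1\}$. Let $G$ be the group of locally constant maps $g\colon X\to\Sym_3$ that are supported on finitely many levels and satisfy
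\begin{equation}\label{eq.sign}
\sgn g(\xi,1)=\sgn g(\xi,0)\cdot\sgn g(\iota_n\xi,0)\qquad(n\geq1,\ \xi\in\Omega_n).
\end{equation}
This group is countable and metabelian. Condition \eqref{eq.sign} holds for maps that take only even values. It also holds for the map $u_n$ that equals a fixed transposition on level $n$ and on $\Omega_{n-1}\times\{1\}$ (if $n>1$), and equals $e$ elsewhere. So every evaluation $G\to\Sym_3$ is onto, and $G$ has trivial center. For $Y\subseteq X$ let $g|Y$ agree with $g$ on $Y$ and equal $e$ elsewhere.

\emph{$G$ is indecomposable.} Suppose $G=G_1\times G_2$. At each point, the images of $G_1$ and $G_2$ are commuting normal subgroups that generate $\Sym_3$, so exactly one is nontrivial. Hence the union $Y$ of the supports of elements of $G_1$ is clopen, and the $G_1$-component of $g$ is $g|Y$. Write
\[
Y_n=\{\xi\in\Omega_n:(\xi,0)\in Y\},\qquad Y_n'=\{\xi\in\Omega_n:(\xi,1)\in Y\}.
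\]
Applying \eqref{eq.sign} to $u_n|Y$ and $u_{n+1}|Y$ gives $Y_n=Y'_n=\iota_n^{-1}(Y_{n+1})$.

Membership in a clopen set is determined by the finitely many coordinates on which it depends. So if $Y_n$ depends on a coordinate $t$, then $Y_{n+1}$ depends on some extension of $t$. Since there is no infinite decreasing sequence of ordinals, no $Y_n$ depends on any coordinate. It follows that $Y=\emptyset$ or $Y=X$, and one factor is trivial.

\emph{$G$ is $k$-decomposable for every $k$.} For $t\in T_m$ let
\[
Y^t=\bigcup_{n\leq m}\{\xi\in\Omega_n:\xi(t\rs n)=1\}\times\{0,1\}.
\]
If $g\in G$ is supported on levels at most $m$, then $g|Y^t\in G$. Indeed, for $n<m$ the three points in \eqref{eq.sign} are all in $Y^t$ or all outside it. For $n=m$ this holds for the first two points, and $g$ is trivial at the third.

Let $t_0$ be the one-term sequence $(\omega\cdot k)$. Choose nontrivial $a_0,b_0$ with even values, supported on level $1$ inside and outside $Y^{t_0}$, respectively. Given $g_j$, with $1\leq j\leq k$, extend $t_{j-1}$ to a decreasing sequence $t_j$ that ends in $\omega\cdot(k-j)$ and whose length exceeds every level in the support of $g_j$. Put $a_j=g_j|Y^{t_j}$ and $b_j=a_j^{-1}g_j$. All $a_j$ are supported in $Y^{t_k}$ and all $b_j$ outside it, so $\theta_k$ holds. By Theorem~\ref{T.groups}, $G$ does not recognize coordinates.
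\end{proof}

\section{Concluding remarks}\label{S.final}

Our theorems concern reduced products over arbitrary ideals, as does \cite[Theorem~1]{FGT}. Their sufficient conditions apply in particular to $\Fin$, where the lifting theorems of \cite{DFV,DV} are available. We do not claim that these conditions are necessary when only ideals on $\bbN$ are considered.

The structures in Proposition~\ref{P.noTaylor} are infinite, and the groups in Proposition~\ref{P.diffuse} carry operators. This leaves two questions.

\begin{question}
Let $A$ be a finite structure with at least two elements such that all automorphisms of all its finite powers respect coordinates. Must $A$ recognize coordinates?
\end{question}

\begin{question}
Does the three-factor criterion hold for groups with a bi-invariant metric and no further structure?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 315--427.

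\bibitem{Bi} J. N. S. Bidwell, \emph{Automorphisms of direct products of finite groups II}, Arch. Math. 91 (2008), 111--121.

\bibitem{CJT} C. C. Chang, B. J\'onsson and A. Tarski, \emph{Refinement properties for relational structures}, Fund. Math. 55 (1964), 249--281.

\bibitem{DFV} B. De Bondt, I. Farah and A. Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.

\bibitem{DT1} B. De Bondt and A. Thom, \emph{On automorphism groups of metric reduced products of symmetric groups}, preprint, 2024.

\bibitem{DT2} B. De Bondt and A. Thom, \emph{Trace-norm rigidity for reduced products of unitary groups and matrix algebras}, arXiv:2607.19556.

\bibitem{DV} B. De Bondt and A. Vignati, \emph{A metric lifting theorem}, arXiv:2411.11127.

\bibitem{FGT} I. Farah, K. Gannon and P. Touchard, \emph{Coordinate recognition: General theory, Groups, and other surprises}, arXiv:2506.13673.

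\bibitem{Fr} I. Fronteau, \emph{Preservation under reduced products in continuous logic}, arXiv:2405.12720.

\bibitem{HWW} P. Harmand, D. Werner and W. Werner, \emph{$M$-ideals in Banach spaces and Banach algebras}, Lecture Notes in Math. 1547, Springer, 1993.

\bibitem{La} J. Lawrence, \emph{Boolean powers of groups}, Proc. Amer. Math. Soc. 82 (1981), 512--516.

\bibitem{Pa} E. A. Palyutin, \emph{Categorical Horn classes. I}, Algebra and Logic 19 (1980), 377--400.

\bibitem{ST} P. S\'anchez Terraf, \emph{Boolean factor congruences and property $(*)$}, arXiv:0809.3815.

\bibitem{Sh} S. Shelah, \emph{Proper forcing}, Lecture Notes in Math. 940, Springer, 1982.

\bibitem{Ta} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977), 498--527.

\bibitem{Wi} R. Willard, \emph{Varieties having Boolean factor congruences}, J. Algebra 132 (1990), 130--153.

\end{thebibliography}

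\end{document}
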